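\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\Area}{Area}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Monotone sweepouts and the volume spectrum of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Riemannian $2$-sphere has a single monotone sweepout which generates, for every $p$, a $p$-parameter sweepout that is optimal up to a universal constant. The $p$-width is comparable to the largest sum of the first widths of $p$ disjoint domains, so the Lusternik--Schnirelmann inequality has a converse. Both statements hold on orientable surfaces of genus $g$ for all $p\ge g$, with constants independent of the metric, of $p$ and of $g$. As an application, we determine up to a universal factor which sequences are volume spectra of Riemannian $2$-spheres.
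\end{abstract}
\maketitle

\section{Introduction}

This article is about building sweepouts with many parameters out of one nested family of regions. Throughout, $M$ is a closed connected orientable Riemannian surface of genus $g$. A \emph{region} is a set of finite perimeter, considered up to null sets, and $P(E)$ is the perimeter of the region $E$. The distance between two regions is the area of their symmetric difference. The letters $c$ and $C$ denote positive universal constants, which may change from line to line.

\begin{Def}
A \emph{monotone sweepout} of $M$ is a continuous family of regions $\Omega=(\Omega_t)_{t\in[0,1]}$ such that $\Omega_0=\emptyset$, $\Omega_1=M$, and $\Omega_s\subset\Omega_t$ whenever $s\le t$. For an integer $p\ge1$, its \emph{$p$-length} is
$$\ell_p(\Omega)=\sup_{t_1,\dots,t_p}P(\Omega_{t_1}\sd\cdots\sd\Omega_{t_p}).$$
\end{Def}

The boundary of this symmetric difference is the mod $2$ sum of the cycles $\partial\Omega_{t_i}$. These cycles may be disconnected and may share arcs, which then cancel. Such cancellation is essential: for the sublevel sets of a Morse function, $\ell_p$ grows linearly in $p$.

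The sums form a $p$-sweepout of $M$. The \emph{$p$-width} $\omega_p(M)$ is the min-max length over all $p$-sweepouts, with arbitrary parameter spaces and no monotonicity, and the sequence of $p$-widths is the \emph{volume spectrum}. We recall the definitions in Section~\ref{sec:prelim}. Our first theorem says that one monotone sweepout is nearly optimal for all of these problems at once.

\begin{Thm}\label{thm:monotone}
There is a monotone sweepout $\Omega$ of $M$ such that $\ell_p(\Omega)\le C\,\omega_p(M)$ for every $p\ge\max(g,1)$.
\end{Thm}

The second theorem expresses the $p$-widths through one-parameter problems. Let
$$\Pi_p(M)=\sup\sum_i\omega_1(U_i),$$
where the supremum is over families of at most $p$ pairwise disjoint compact connected smooth domains $U_i\subset M$. The Lusternik--Schnirelmann inequality states that
\begin{equation}\label{eq:LS}
\Pi_p(M)\le\omega_p(M);
\end{equation}
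see \cite{Gr,Gu} and the proof of \cite[Theorem 3.1]{LMN}. We prove the converse.

\begin{Thm}\label{thm:formula}
For every $p\ge\max(g,1)$, we have $\omega_p(M)\le C\,\Pi_p(M)$.
\end{Thm}

The same methods describe the possible shapes of the volume spectrum. Call a sequence $(a_p)_{p\ge1}$ of positive numbers \emph{admissible} if $a_p/p$ is nonincreasing, and $a_p/\sqrt p$ is nondecreasing and bounded.

\begin{Thm}\label{thm:spectra}
\begin{enumerate}
\item If $q\ge p\ge\max(g,1)$, then
$$c\,\sqrt{q/p}\;\omega_p(M)\le\omega_q(M)\le C\,(q/p)\,\omega_p(M).$$
\item For every Riemannian $2$-sphere $M$ there is an admissible sequence with $c\,a_p\le\omega_p(M)\le C\,a_p$ for all $p$. Conversely, for every admissible sequence there is a Riemannian $2$-sphere satisfying these inequalities.
\end{enumerate}
\end{Thm}

Some relation between $p$ and $g$ is needed in Theorem~\ref{thm:formula}.

\begin{Thm}\label{thm:example}
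For every sufficiently large $p$ there is a surface $M$ of genus at most $p^4$ with $\omega_p(M)\ge c\,(\log p)\,\Pi_p(M)$.
\end{Thm}

\subsection*{Background and related work}

For one parameter, monotonicity costs nothing. G.~Chambers and Liokumovich \cite{CL1} replaced sweepouts of a $2$-sphere by sweepouts through simple curves. E.~Chambers, G.~Chambers, de~Mesmay, Ophelders and Rotman \cite{CCMOR} then showed that the curves can be made pairwise disjoint, under the same strict bound on length. The corresponding statement for nested regions is in \cite{CL2}. Theorem~\ref{thm:monotone} is a many-parameter counterpart of these results. Unlike them, it loses a constant factor, and we do not determine the best constants.

The volume spectrum was introduced by Gromov (see \cite{Gr}) and studied by Guth \cite{Gu}. It underlies the work of Marques and Neves \cite{MN} and of Song \cite{So} on the existence of infinitely many minimal hypersurfaces. Building $p$-sweepouts from polynomials in one function, and shortening them by cancellation, are ideas which come from \cite{Gr,Gu,MN}. The recovery of the widths from nodal sets has recently been studied by Talipov \cite{Ta}.

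The Weyl law of Liokumovich, Marques and Neves \cite{LMN}, with the constant found by Chodosh and Mantoulidis \cite{CM}, states that
\begin{equation}\label{eq:weyl}
\lim_{q\to\infty}\omega_q(M)/\sqrt q=\sqrt{\pi\Area(M)}.
\end{equation}
The convergence is not uniform in the metric. A uniform upper bound,
\begin{equation}\label{eq:area}
\omega_p(M)\le C\sqrt{(p+g)\Area(M)},
\end{equation}
is due to Balacheff and Sabourau \cite{BS} for $p=1$, and to Liokumovich \cite{Li} in general. On a long thin surface it can be too large by an arbitrary factor, whereas \eqref{eq:LS} and Theorem~\ref{thm:formula} give the right order for every metric. Theorem~\ref{thm:spectra}(1) also strengthens \eqref{eq:area}: letting $q\to\infty$ and using \eqref{eq:weyl} gives \eqref{eq:area} for $p\ge g$, and hence for all $p$, since the widths are nondecreasing.

Our proofs pass to the dual graph of a fine triangulation, and they draw on several ideas from graph theory. Lemma~\ref{lem:monotone} uses the uncrossing argument of Bienstock and Seymour \cite{BiS}. Proposition~\ref{prop:packing} is a planar cutwidth analogue of the treewidth decompositions of Chekuri and Chuzhoy \cite{CC}, and its case distinction is in the spirit of \cite{GJNW}. Proposition~\ref{prop:planarize} adapts planarization by distance layers \cite{DV} and greedy homology bases \cite{EW} to a setting in which the number of vertices is of no use. The hypercube in Theorem~\ref{thm:example} was suggested by the work of Moshkovitz and Shapira \cite{MS}.

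\section{Preliminaries}\label{sec:prelim}

Let $U$ be a compact connected Riemannian surface, possibly with boundary. Perimeters of regions of $U$ are measured in its interior. A family of regions has \emph{no concentration of mass} if the perimeter of its members in balls of radius $r$ tends to zero uniformly as $r\to0$.

Let $X$ be a finite complex with a free involution $x\mapsto-x$. Suppose that the class $w\in H^1(X/\pm;\mathbb Z_2)$ of the double cover satisfies $w^p\ne0$. A \emph{$p$-sweepout} of $U$ is a continuous family of regions $(E_x)_{x\in X}$, with no concentration of mass, such that $E_{-x}=U\setminus E_x$. The width $\omega_p(U)$ is the infimum of $\sup_xP(E_x)$ over all $p$-sweepouts. This is the usual definition, with each relative mod $2$ boundary replaced by the two regions that it bounds.

A monotone sweepout can be written as $\Omega_t=\{\tau<t\}$, where $\tau$ is a measurable function whose level sets are null. As $Q$ ranges over the unit sphere of polynomials of degree at most $p$, the regions $\{Q\circ\tau>0\}$ vary continuously. Each of them is, up to complement, a symmetric difference of at most $p$ of the $\Omega_t$. Therefore
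\begin{equation}\label{eq:poly}
\omega_p\le\ell_p(\Omega)\quad\text{if $\Omega$ has no concentration of mass.}
\end{equation}

For a set $A$ of vertices of a finite graph $H$, let $\partial(A)$ be the number of edges with exactly one end in $A$. The \emph{cutwidth} $\cw(H)$ is the least $k$ for which the vertices can be ordered so that $\partial(A)\le k$ for every initial segment $A$. It is monotone under taking subgraphs, it is the maximum of the cutwidths of the components, and it is at least the treewidth. Deleting an edge lowers it by at most one.

Subgraphs are \emph{disjoint} if they have no common vertex. We write $\pi_p(H)$ for the largest sum of the cutwidths of at most $p$ disjoint planar subgraphs of $H$. For $\lambda>0$, we write $N_H(\lambda)$ for the largest number of disjoint planar subgraphs of cutwidth at least $\lambda$.

\begin{Lem}\label{lem:monotone}
Let $H$ have vertex set $V$. Suppose that some $A\subset V$ can be changed into $V\setminus A$ by adding or removing one vertex at a time, through sets with $\partial\le k$. Then $\cw(H)\le k$.
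\end{Lem}

\begin{proof}
We use the inequality $\partial(X\cap Y)+\partial(X\cup Y)\le\partial(X)+\partial(Y)$. Let $\mathcal K$ be the family of sets reachable from $A$ by such moves. It is closed under complements. Choose $T\in\mathcal K$ with $\partial(T)$ least.

We claim that $X\cap T$ and $X\cup T$ belong to $\mathcal K$ for every $X\in\mathcal K$. This is true for $X=T$. When $X$ makes one move, one of the two sets does not change. That set stays in $\mathcal K$, so its value of $\partial$ is at least $\partial(T)$. The other set then has $\partial\le k$. It has changed by one vertex, so it also stays in $\mathcal K$. This proves the claim. Taking $X=V\setminus T$ gives $\emptyset,V\in\mathcal K$.

There is thus a sequence $\emptyset=A_0,\dots,A_m=V$ with $\partial(A_i)\le k$ and $|A_i\setminus A_{i-1}|\le1$. Choose one which minimizes $\sum(\partial(A_i)+1)$, and then $\sum|A_i|$. We have $\partial(A_{i-1}\cup A_i)\ge\partial(A_i)$, since otherwise the union could replace $A_i$. Hence $\partial(A_{i-1}\cap A_i)\le\partial(A_{i-1})$, and the intersection can replace $A_{i-1}$. By minimality $A_{i-1}\subset A_i$, so the sequence defines the required order.
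\end{proof}

By \cite{BDG}, for arbitrarily small $\delta>0$ the surface $M$ has a triangulation $\mathcal T$ with the following property: the metric in which all triangles are flat and equilateral of side $\delta$ is $C$-bi-Lipschitz to that of $M$. Here $\delta$ must be small in terms of $M$, but $C$ is universal. Let $G$ be the dual graph of $\mathcal T$. It is a cubic graph embedded in $M$.

\begin{Prop}\label{prop:discrete}
For every $p$, we have $\delta\,\pi_p(G)\le C\,\Pi_p(M)$.
\end{Prop}

\begin{proof}
We compute in the equilateral metric. For a triangle $\sigma$, let $B_\sigma$ be the concentric triangle of half the size. For an edge $e=\sigma\sigma'$ of $G$, let $D_e$ be the convex hull of $B_\sigma\cup B_{\sigma'}$ in the rhombus $\sigma\cup\sigma'$.

Let $H$ be a connected subgraph with at least one edge. Choose a compact connected smooth domain $U$ which lies in the interior of the union of the triangles of $H$, and which contains $D_e$ for every edge $e$ of $H$. Disjoint subgraphs give disjoint domains, so it suffices to prove that $\delta\cw(H)\le C\omega_1(U)$.

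For a region $E\subset U$, let $a_\sigma(E)$ be the fraction of $B_\sigma$ covered by $E$. Call a set $A$ of vertices of $H$ a \emph{rounding} of $E$ if $a_\sigma(E)\ge1/4$ for $\sigma\in A$, and $a_\sigma(E)\le3/4$ for $\sigma\notin A$. If an edge $e$ of $H$ leaves a rounding, then both $E$ and its complement cover a definite fraction of $D_e$. By the relative isoperimetric inequality, $E$ has perimeter at least $c\delta$ in the interior of $D_e$. No point lies in more than three of the $D_e$, so $\delta\,\partial(A)\le CP(E)$.

The parameter space of a $1$-sweepout contains a path from some $x$ to $-x$. Choose regions $E_0,\dots,E_m=U\setminus E_0$ along this path, such that each $a_\sigma$ changes by less than $1/4$ at each step. Put $A_i=\{\sigma:a_\sigma(E_i)>1/2\}$. Both $A_i$ and $A_{i+1}$ are roundings of $E_i$. Both $A_m$ and the complement of $A_0$ are roundings of $E_m$. Any two roundings of a region are joined by one-vertex moves through roundings of that region. Lemma~\ref{lem:monotone} now gives $\delta\cw(H)\le C\max_iP(E_i)$.
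\end{proof}

The next proposition shows that, in a planar graph, the number of disjoint subgraphs of a given cutwidth grows at least quadratically as that cutwidth decreases.

\begin{Prop}\label{prop:packing}
Let $H$ be a planar graph of maximum degree at most $3$, and let $1\le\lambda\le\cw(H)$. Then $N_H(\lambda)\ge10^{-6}(\cw(H)/\lambda)^2$.
\end{Prop}

\begin{proof}
We use induction on the number of vertices. Let $W=\cw(H)$, and let $t$ be the treewidth of $H$. Since $N_H(\lambda)\ge1$, we may assume that $W>1000\lambda$.

\medskip\noindent{\bf Case (i): $t\ge W/20$.}
A planar graph with no $k\times k$ grid minor has treewidth at most $6k-5$ \cite{RST}. Thus $H$ has such a minor with $k\ge W/140$. Put $r=\lceil\lambda\rceil+1\le3\lambda$. The grid contains $\lfloor k/r\rfloor^2\ge(W/840\lambda)^2$ disjoint $r\times r$ grids. The corresponding subgraphs of $H$ are disjoint. Each has treewidth, and hence cutwidth, at least $r$.

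\medskip\noindent{\bf Case (ii): $t<W/20$.}
For a subgraph $F$, put $\nu(F)=N_F(W/2)$. We claim that $F$ has a set of at most $t+1$ vertices whose removal leaves only components with $\nu\le\nu(F)/2$. Take a tree decomposition of $F$ of width at most $t$, and suppose that no bag works. Let each node point to the branch which contains a component with $\nu>\nu(F)/2$. Two adjacent nodes then point to each other. Their two components are disjoint, which contradicts the definition of $\nu(F)$.

If $\nu(H)\le3$, then two rounds of such removals leave only components with $\nu=0$. Each removal deletes at most $3(t+1)$ edges from the component in which it is made. We would then have $W<W/2+6(t+1)<W$. So $H$ has four disjoint subgraphs of cutwidth at least $W/2$. By induction, each contributes at least $10^{-6}(W/2\lambda)^2$ to $N_H(\lambda)$.
\end{proof}

We can now prove the discrete form of Theorems~\ref{thm:monotone} and~\ref{thm:formula} for the sphere.

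\begin{Prop}\label{prop:order}
Let $H$ be a planar graph of maximum degree at most $3$. Its vertices can be ordered so that, for every $p$, every symmetric difference $A$ of $p$ initial segments satisfies $\partial(A)\le C(\pi_p(H)+p)$.
\end{Prop}

\begin{proof}
If $\cw(H)\le3$, an optimal order works. Otherwise put $\lambda_j=2^{-j}\cw(H)$ and $N_j=N_H(\lambda_j)$, and let $J$ be the first index with $\lambda_J\le3$.

For $0\le j\le J$, we construct an ordered partition of the vertices into \emph{$j$-blocks}, each inducing a graph of cutwidth at most $3\lambda_j$. There is one $0$-block. To subdivide a $j$-block, order it optimally, cut off the shortest initial segment which induces cutwidth at least $\lambda_{j+1}$, and repeat with the rest for as long as possible. These segments and the remainder are the $(j+1)$-blocks. Adding a vertex raises cutwidth by at most $3$, so their cutwidth is at most $\lambda_{j+1}+3\le3\lambda_{j+1}$. Finally, order each $J$-block optimally.

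The segments cut off in forming the $i$-blocks are disjoint, so at most $N_i$ cuts are made at that stage. Each is crossed by at most $3\lambda_{i-1}=6\lambda_i$ edges of its $(i-1)$-block. Hence at most $6\sum_{i=1}^j\lambda_iN_i$ edges join different $j$-blocks.

An initial segment splits at most one $i$-block for each $i$. Consider an edge inside that block which leaves the segment. For $i<J$, it either lies inside the $(i+1)$-block where the segment ends, or crosses one of the two cuts which bound that $(i+1)$-block. So the number of edges inside $j$-blocks which leave the segment is at most $\sum_{i=j}^{J-1}6\lambda_i+3\lambda_J\le12\lambda_j$. For every $j$, we obtain
\begin{equation}\label{eq:scales}
\partial(A)\le6\sum_{i=1}^j\lambda_iN_i+12p\lambda_j.
\end{equation}

Let $j\in\{1,\dots,J\}$ be largest with $N_j\le p$, and let $j=0$ if there is no such index. If $j=J$, then $p\lambda_j\le3p$. Otherwise $N_{j+1}>p$, and $p\lambda_j\le2\pi_p(H)$. For $1\le i\le j$, Proposition~\ref{prop:packing} gives $N_j\ge c\,4^{j-i}N_i$, and so
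$$\lambda_iN_i\le C\,2^{i-j}\lambda_jN_j\le C\,2^{i-j}\pi_p(H).$$
The sum in \eqref{eq:scales} is therefore at most $C\pi_p(H)$.
\end{proof}

To keep the constants independent of the genus, we must remove all the handles at a cost comparable to $\pi_g(G)$.

\begin{Prop}\label{prop:planarize}
If $g\ge1$, then $G$ can be made planar by deleting at most $20\pi_g(G)+50g$ edges.
\end{Prop}

\begin{proof}
Let $r\ge2$ be the least integer with $N_G(r-1)<g$, and put $h=r+1$. Then $(r-2)g\le\pi_g(G)$, so we may delete $20rg+10g$ edges. Homology has coefficients in $\mathbb Z_2$.

\medskip\noindent{\bf Step 1: Dividing the surface into pieces.}
Fix a vertex $o$ of $\mathcal T$. Let $f$ be the graph distance from $o$ on the vertices of $\mathcal T$, extended linearly over the triangles. For integers $i\ge0$, put $\Gamma_i=\{f=i+\frac12\}$ and $M_i=\{f\le i+\frac12\}$. The surface $M_i$ is connected, and it deformation retracts onto the subcomplex spanned by the vertices with $f\le i$. A triangle on which $f$ is not constant meets exactly one $\Gamma_i$, in a segment joining the midpoints of two sides. We can therefore draw $G$ so that each $\Gamma_i$ is a union of disjoint cycles of $G$.

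Let $F_j$ be the union of $M_{jh}$ with those components of its complement which are discs. Then $F_0$ is a disc, $F_j$ lies in the interior of $F_{j+1}$, and $F_j=M$ for large $j$. A \emph{piece of level $j$} is a component of the closure of $F_{j+1}\setminus F_j$. Its boundary consists of \emph{lower} circles in $\partial F_j$ and \emph{upper} circles in $\partial F_{j+1}$. Every piece has a lower circle, and no piece is a disc. The Euler characteristics of the pieces add up to $1-2g$.

Consider the graph whose vertices are $F_0$ and the pieces, and whose edges are the circles. Its cycle rank is at most $g$, so
$$\sum_{\text{pieces}}(\text{number of lower circles}-1)\le g.$$
A \emph{tube} is an annular piece with one lower and one upper circle. Any other piece has negative Euler characteristic or has two lower circles. There are thus at most $3g$ pieces which are not tubes, with at most $4g$ lower circles in total. Call a piece \emph{active} if it is not a tube, or if it is a tube whose upper circle is one of these lower circles. There are at most $7g$ active pieces.

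\medskip\noindent{\bf Step 2: Cutting across the active pieces.}
In each active piece $X$, delete a smallest set of edges which meets every path of $G\cap X$ from a lower circle to an upper circle. By minimality, none of these edges lies on $\partial X$. Let $k_X$ be their number. By Menger's theorem there are $k_X$ edge-disjoint such paths, and we may assume that they meet $\partial X$ only at their ends. As $G$ is cubic, they are disjoint arcs.

Cut $X$ along these arcs. For a resulting component $Y$, let $s(Y)$ be the number of sides of arcs on its boundary. This number is even, and
$$\sum_Y\bigl(\chi(Y)-s(Y)/2\bigr)=\chi(X).$$
Call $Y$ a \emph{rectangle} if it is a disc with $s(Y)=2$. Rectangles contribute zero to the sum, and every other $Y$ contributes at most $-s(Y)/4$. So at most $4|\chi(X)|$ sides do not border a rectangle. The rectangles join the arcs into \emph{stacks} of parallel arcs. A stack either has two such free sides, or closes up and fills $X$. Hence $X$ has at most $2|\chi(X)|+1$ stacks, and there are at most $11g$ stacks in all.

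Divide each stack into groups of $r$ consecutive arcs, with fewer than $r$ left over. A group in a piece $X$ of level $j$ spans a disc $R$. For each of the $r$ integers $i$ with $jh<i<(j+1)h$, the set $\Gamma_i\cap R$ separates the lower side of $R$ from its upper side. It therefore has a component which meets all $r$ arcs. These $r$ components, together with the $r$ paths without their end vertices, form a planar subgraph disjoint from $\partial X$.

This subgraph has cutwidth at least $r-1$. Indeed, it is the union of two families of $r$ disjoint connected graphs, and every member of one family meets every member of the other. In any order, take the first initial segment which contains a whole member of one family. It meets all $r$ members of the other family, and contains at most one of them.

Different groups give disjoint subgraphs, so there are fewer than $g$ groups. It follows that $\sum k_X\le12rg$.

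\medskip\noindent{\bf Step 3: Cutting along a homology basis.}
Fix a shortest-path tree of $\mathcal T$ rooted at $o$. An edge $e$ of $\mathcal T$ and the two tree paths from its ends to $o$ form a loop. Its \emph{height} is the larger value of $f$ at the ends of $e$. The loops of height at most $i$ generate $H_1(M_i)$. Selecting loops greedily by height, we find $2g$ of them such that, for every $i$, the selected loops of height at most $i$ span the image of $H_1(M_i)$ in $H_1(M)$.

For each selected loop, delete the edges of $G$ dual to $e$ and to the first $2h$ edges of both tree paths, counted from $e$. If a path is shorter, take all of it. This deletes at most $2g(4r+5)$ edges, which brings the total to at most $20rg+10g$.

\medskip\noindent{\bf Step 4: The remaining graph is planar.}
Let $I_j$ be the image of $H_1(F_j)$ in $H_1(M)$, which is also the image of $H_1(M_{jh})$. Put
$$\Lambda=\sum_j\,(I_j\cap I_j^\perp),$$
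where $\perp$ refers to the intersection form. Since the $I_j$ are nested, the form vanishes on $\Lambda$. Call a mod $2$ cycle of $G$ \emph{$j$-good} if it lies in $F_j$, and all of its deleted edges lie on $\partial F_j$. We show by induction on $j\ge1$ that the class of every $j$-good cycle is in $\Lambda$.

First suppose that $z$ is $(j+1)$-good and disjoint from $F_{j-1}$, where $F_{-1}=\emptyset$. Consider an edge of a selected loop of height at most $(j+1)h$. Its dual edge does not lie on $\partial F_{j+1}$. If the dual edge was not deleted in Step 3, then the edge lies in $M_{(j-1)h}\subset F_{j-1}$. In either case $z$ does not cross it. Hence $[z]\in I_{j+1}\cap I_{j+1}^\perp$. In particular, this settles the case of $1$-good cycles.

Now let $j\ge1$, and let $z$ be any $(j+1)$-good cycle. Let $S$ consist of two kinds of vertices:
\begin{itemize}
\item those in the pieces of level $j$ whose lower circles belong to active pieces of level $j-1$;
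\item those in an active piece of level $j-1$ which can be reached from its upper circles, within the piece, without using an edge deleted in Step 2.
\end{itemize}
The set $S$ is disjoint from $F_{j-1}$. Every piece of level $j$ not included in the first item is a tube above an inactive piece. Every edge of $G\cap F_{j+1}$ which leaves $S$ was deleted in Step 2, inside a piece of level $j-1$, and so is not used by $z$.

Thus $z=z'+z''$, where $z'$ is a cycle with all its vertices in $S$, and $z''$ is a cycle with none. The preceding case gives $[z']\in\Lambda$. The cycle $z''$ lies in the union of $F_j$ and some tubes of level $j$. Replace its part in each tube by a homologous chain on the lower circle. The result is $j$-good, so $[z'']\in\Lambda$ by induction.

Taking $j$ large, we see that every cycle of the remaining graph has its class in $\Lambda$. A regular neighborhood of that graph therefore has trivial intersection form, and so all its components have genus zero.
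\end{proof}

\section{Proof of Theorems \ref*{thm:monotone}, \ref*{thm:formula} and \ref*{thm:spectra}}

\begin{proof}[Proof of Theorems~\ref{thm:monotone} and~\ref{thm:formula}]
If $g\ge1$, delete edges of $G$ as in Proposition~\ref{prop:planarize}. Order the vertices by applying Proposition~\ref{prop:order} to the planar graph which remains. Let $p\ge\max(g,1)$. Even after the deleted edges are restored, every symmetric difference of $p$ initial segments has $\partial\le C(\pi_p(G)+p)$.

Fill the triangles of $\mathcal T$ in this order, each one by segments parallel to a side. This gives a monotone sweepout $\Omega^\delta$ with no concentration of mass. Each of its members consists of the triangles of an initial segment and one further region of perimeter at most $C\delta$. By \eqref{eq:poly} and Proposition~\ref{prop:discrete},
\begin{equation}\label{eq:main}
\omega_p(M)\le\ell_p(\Omega^\delta)\le C\delta\,(\pi_p(G)+p)\le C\,\Pi_p(M)+C\delta p.
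\end{equation}
Letting $\delta\to0$ proves Theorem~\ref{thm:formula}.

Parametrize each $\Omega^\delta$ proportionally to area, so that these families are uniformly Lipschitz in $t$. By \eqref{eq:main}, their members have uniformly bounded perimeter, and hence lie in a compact set of regions. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a monotone sweepout $\Omega$. Perimeter is lower semicontinuous, so $\ell_p(\Omega)\le C\,\Pi_p(M)$ for all $p\ge\max(g,1)$. Together with \eqref{eq:LS}, this proves Theorem~\ref{thm:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
(1) Keeping the $p$ largest terms of a sum shows that $\Pi_q\le(q/p)\Pi_p$. The upper bound now follows from Theorem~\ref{thm:formula} and \eqref{eq:LS}.

For the lower bound, put $s=\sqrt{q/p}$, and take planar subgraphs $H_i$ which realize $\pi_p(G)$. Those with $\cw(H_i)<s$ contribute at most $ps$. By Proposition~\ref{prop:packing}, each of the others contains $\lceil10^{-6}s^2\rceil\le s^2$ disjoint subgraphs of cutwidth at least $\cw(H_i)/s$. This gives at most $q$ subgraphs in all, so
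$$\pi_q(G)\ge10^{-6}s\,(\pi_p(G)-ps).$$
By \eqref{eq:main} and Proposition~\ref{prop:discrete}, $\omega_p\le C\,\Pi_q/s+C\delta ps$. Let $\delta\to0$ and use \eqref{eq:LS}.

\medskip
(2) Put $\psi_q(p)=\min\bigl(p/q,\sqrt{p/q}\bigr)$. Given a sphere, let $a_p=\sup_q\omega_q\psi_q(p)$. Part (1) gives $\omega_p\le a_p\le C\omega_p$. Each $\psi_q$ has the two required monotonicity properties, and $a_p/\sqrt p$ is bounded by \eqref{eq:weyl}. So $(a_p)$ is admissible.

Conversely, let $(a_p)$ be admissible. We first approximate it by a sum of the functions $\psi_q$, using a lacunary selection familiar from interpolation theory \cite{BK}. Let $q_1=1$, and let $q_{i+1}$ be the first $q>q_i$, if any, for which both
\begin{equation}\label{eq:lacunary}
\frac{a_q}{\sqrt q}\ge\frac{2a_{q_i}}{\sqrt{q_i}}\qquad\text{and}\qquad\frac{a_q}{q}\le\frac{a_{q_i}}{2q_i}.
\end{equation}
The selection stops because $a_q/\sqrt q$ is bounded. Put $b_i(p)=a_{q_i}\psi_{q_i}(p)$. We claim that
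\begin{equation}\label{eq:b}
\tfrac14a_p\le\max_ib_i(p)\le\sum_ib_i(p)\le4a_p.
\end{equation}

Each $b_i(p)$ is at most $a_p$. These numbers at least double at each step while $q_i\le p$, and at least halve at each step once $q_i>p$. This gives the last inequality. For the first, take the last $q_i\le p$. If $q=p$ fails the first condition in \eqref{eq:lacunary}, then $b_i(p)>a_p/2$. Otherwise every $q\ge p$ satisfies that condition. Since $a_q/q\to0$, the index $q'=q_{i+1}$ exists, and $q'-1\ge p$ fails the second condition. Thus
$$\frac{a_{q'}}{q'}\ge\frac{a_{q'-1}}{2(q'-1)}\ge\frac{a_{q_i}}{4q_i}\ge\frac{a_p}{4p},$$
and $b_{i+1}(p)\ge a_p/4$. This proves \eqref{eq:b}.

For each $i$, take $q_i$ round spheres of radius $r_i=a_{q_i}/q_i$, and note that $b_i(p)=r_i\sqrt{p\min(p,q_i)}$. Join all the spheres in a chain, by removing very small discs and gluing their boundaries. Choose the gluing circles to have total length at most $a_1$. The resulting sphere is $2$-bi-Lipschitz to a smooth Riemannian sphere $M$, so we may estimate widths in the glued metric.

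Fix $i$, and put $m=\min(p,q_i)$ and $k=\lfloor p/m\rfloor$. In each of $m$ spheres of radius $r_i$, choose $k$ disjoint discs of radius $c\,r_i/\sqrt k$, away from the removed discs. A $1$-sweepout of such a disc bisects its area at some time, so its first width is at least $c\,r_i/\sqrt k$. Hence $\omega_p(M)\ge c\,b_i(p)$ by \eqref{eq:LS}, and $\omega_p(M)\ge c\,a_p$ by \eqref{eq:b}.

For the upper bound, fix $p$. By \eqref{eq:main}, \eqref{eq:LS} and \eqref{eq:area}, the unit round sphere has a monotone sweepout with no concentration of mass and with $\ell_k\le C\sqrt k$ for all $k\le p$. Sweep out the spheres of the chain one after another by rescaled copies of it. Suppose that $p_S$ of $p$ given times fall in the sweepout of the sphere $S$, of radius $r_S$. The corresponding symmetric difference has perimeter at most $a_1+C\sum_Sr_S\sqrt{p_S}$. By the Cauchy--Schwarz inequality, the spheres of radius $r_i$ contribute at most $C\,b_i(p)$. So $\omega_p(M)\le C\,a_p$, by \eqref{eq:poly} and \eqref{eq:b}.
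\end{proof}

\section{Proof of Theorem \ref*{thm:example}}

The example is modelled on the hypercube graph $\{0,1\}^d$. We need to know that its subgraphs have small cutwidth compared with their number of edges. For a graph with edge weights, cutwidth is defined using the total weight of the edges leaving a set.

\begin{Lem}\label{lem:cube}
Give the edges of a subgraph of the hypercube weights in $[0,1]$, with total weight $W$. Then its cutwidth is at most $75W/d+d\,2^{d/2}$.
\end{Lem}

\begin{proof}
We use induction on the number of vertices, and may assume that $W>d\,2^{d/2}$. Choose a random edge with probability proportional to its weight, and then a random end $v$ of that edge. Each vertex has probability at most $2^{-d/2}$, so $v$ has entropy at least $d/2$ bits. By subadditivity, at least $d/3$ of its coordinates have entropy at least $1/4$. The binary entropy of $1/25$ is less than $1/4$, so each of these coordinates takes both values with probability at least $1/25$.

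For one of these coordinates, the edges in its direction have total weight at most $3W/d$. Split the vertices according to that coordinate. The edges within each half have total weight at most $24W/25$. Order each half by induction, and place one half after the other. Since $3+75\cdot\frac{24}{25}=75$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $d=\lfloor3\log_2p\rfloor$. For each vertex $v$ of the hypercube, take a flat square $Q_v$ of side $3d$. Mark $d$ evenly spaced unit segments in the interior of its top side. For each edge $uv$, join a marked segment of $Q_u$ to one of $Q_v$ by a strip of width $1$ and length $2$, using each segment once and keeping the surface orientable. Let $M$ be the double of the result. Its genus is at most $d\,2^{d-1}\le p^4$. It is flat apart from cone points of angles $\pi$ and $3\pi$, so it is $C$-bi-Lipschitz to a smooth surface, and we may compute in the flat metric.

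\medskip\noindent{\bf The upper bound for $\Pi_p$.}
The middle of each doubled strip is a circle of length $2$. These circles divide $M$ into cells, one for each vertex. Each cell is swept out by doubled sections parallel to the top side of its square, and these have length at most $6d$.

Let $U_1,U_2,\dots$ be at most $p$ disjoint domains. For each $i$, weight each edge of the hypercube by the fraction of its circle which lies in $U_i$. The total weights $W_i$ satisfy $\sum W_i\le d\,2^{d-1}$. Sweep out the cells in the order given by Lemma~\ref{lem:cube} for the $i$-th weights, and intersect the regions with $U_i$. By \eqref{eq:poly}, $\omega_1(U_i)\le C(W_i/d+d\,2^{d/2})$. Since $p\le2^{(d+1)/3}$, summing gives $\Pi_p(M)\le C\,2^d$.

\medskip\noindent{\bf The lower bound for $\omega_p$.}
For a function $\varphi$ on $M$, let $m_v$ be its mean on $Q_v$. If $\varphi$ is Lipschitz, the Poincar\'e and trace inequalities on a square give
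$$\frac1d\int_{Q_v}|\varphi-m_v|+\int_{\partial Q_v}|\varphi-m_v|\le C\int_{Q_v}|\nabla\varphi|.$$
The integrals of $\varphi$ over the two ends of a strip differ by at most the integral of $|\nabla\varphi|$ over the strip. Hence
$$\frac1d\sum_v\int_{Q_v}|\varphi-m_v|+\sum_{uv}|m_u-m_v|\le C\int_M|\nabla\varphi|,$$
where the second sum is over the edges. By approximation, this extends to functions of bounded variation.

Take $\varphi=1$ on a region $E$, and $\varphi=-1$ off it. Then $\int_{Q_v}|\varphi-m_v|=9d^2(1-m_v^2)$. Moreover,
$$2(1-m_um_v)\le(1-m_u^2)+(1-m_v^2)+2|m_u-m_v|.$$
We conclude that
\begin{equation}\label{eq:energy}
\sum_{uv}(1-m_um_v)\le C\,P(E).
\end{equation}

Now let $(E_x)_{x\in X}$ be a $p$-sweepout. The Fourier--Walsh coefficients of $v\mapsto m_v$ are odd continuous functions of $x$. At most $2^{d/4}\le p$ of them have degree at most $d/25$. Since $w^p\ne0$, there is no odd map from $X$ to $S^{p-1}$, so these coefficients vanish simultaneously at some $x$.

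A character of degree $k$ is an eigenvector of the adjacency matrix with eigenvalue $d-2k$. As $|m_v|\le1$, at this $x$ we have $\sum_{uv}m_um_v\le\frac{23}{25}\,d\,2^{d-1}$. The hypercube has $d\,2^{d-1}$ edges, so \eqref{eq:energy} gives $P(E_x)\ge c\,d\,2^d$. Therefore
$$\omega_p(M)\ge c\,d\,2^d\ge c\,(\log p)\,\Pi_p(M).\qedhere$$
\end{proof}

\end{document}
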